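\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newenvironment{pf}{\noindent{\bf Proof:}\ }{\hfill$\square$\medskip}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}

\title{Hilbert series of algebras associated to arbitrary directed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Retakh, Serconek and Wilson expressed the Hilbert series of the quadratic algebra $B(\Gamma)$ of a uniform layered graph through order homology. We extend their formula to all finite directed graphs and determine, up to a polynomial factor, which series it produces: they are the Hilbert series of all finitely presented graded algebras over the prime field. The factor cannot be omitted. In particular, $B(\Gamma)$ can have intermediate growth and a transcendental Hilbert series, although the series is rational whenever $B(\Gamma)$ is numerically Koszul.
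\end{abstract}

\section*{Introduction}

The splitting algebra $A(\Gamma)$ of a layered graph $\Gamma$ was introduced in \cite{GRSW} to describe factorizations of polynomials with noncommuting coefficients. For uniform graphs it is quadratic. Much of what is known about it comes from a smaller algebra $B(\Gamma)$, the quadratic dual of an associated graded algebra of $A(\Gamma)$ (see \cite{CPS}). Retakh, Serconek and Wilson \cite[Theorem 3.1.1]{RSW} proved that, for a uniform layered graph, the coefficients of the Hilbert series $h(B(\Gamma),\tau)$ are sums of top Betti numbers of certain posets $\Gamma_{v,n}$. They used this to construct graphs of height three with prescribed Hilbert series.

Kloefkorn and Shelton \cite{KS} gave a second proof of the formula and showed that a layered graph is Cohen--Macaulay exactly when it is uniform and $B(\Gamma)$ is Koszul. Shelton \cite{S} computed the whole cohomology of the associated graded algebra of $A(\Gamma)$ from the same posets, which gives the formula without uniformity. Kloefkorn \cite{K} studied Koszulity for graphs that are not uniform. All of these papers treat layered graphs, for which $h(B(\Gamma),\tau)$ is a polynomial.

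As remarked in \cite{RSW}, the presentation of $B(\Gamma)$ makes sense for any directed graph. In this paper we extend the formula to every finite directed graph, with cycles allowed, and we find the series that it produces. The extension needs only a suitable definition of $\Gamma_{v,n}$ and the idea of the original proof. The substantial part is the converse. For every finitely presented graded algebra $R$ defined over the prime field we construct a uniform directed graph $\Gamma$ such that
\[
h(B(\Gamma),\tau)=q(\tau)\,h(R,\tau),
\]
where $q$ is a polynomial with nonnegative integer coefficients. Thus the algebras $B(\Gamma)$, despite their very special relations, have every type of growth possible for such algebras $R$. Along the way we show that every polynomial $1+a_1\tau+\dots+a_m\tau^m$ with large coefficients of comparable size is the Hilbert series of a layered graph.

Hilbert series of finitely presented graded algebras need not be rational, by Shearer \cite{Sh}. Anick and Gulliksen \cite{AG} showed that several other families of series coincide with this one up to rational transformations. Our result is of the same kind, with multiplication by a polynomial as the only transformation. At an intermediate step we use quotients of path algebras by sums of parallel paths of length two. Algebras of this form also occur in the path homology of directed graphs (see \cite{IM}).

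Section 1 defines the posets $\Gamma_{v,n}$, and Section 2 defines the algebras. The main theorem is stated and proved in Section 3. Section 4 gives two sufficient conditions for rationality, one of which is numerical Koszulity. Section 5 contains examples.

\section{Partially ordered sets and directed graphs}

\subsection{Order homology}

We fix a field $F$ and write $\N=\{0,1,2,\dots\}$. For a finite poset $P$, let $\tilde H^i(P)$ be the reduced cohomology of its order complex with coefficients in $F$. The $i$-cochains have a basis indexed by the chains with $i+1$ elements. The empty chain is included, so $\tilde H^{-1}(\emptyset)=F$. The coboundary of a chain is the signed sum of the chains obtained by inserting one element, and the sign depends only on the position of that element.

\subsection{Posets attached to a directed graph}

A {\it directed graph} $\Gamma=(V,E)$ is a finite set $V$ with a subset $E\subseteq V\times V$. We write $u\to w$ for $(u,w)\in E$ and put $S(u)=\{w\mid u\to w\}$. A {\it path} of length $k$ is a sequence $[v_0v_1\cdots v_k]$ with $v_{i-1}\to v_i$ for all $i$. Its vertices may repeat.

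For $v\in V$ and $n\ge1$, let $\Gamma_{v,n}$ be the set of pairs $(w,j)$ such that $1\le j\le n-1$ and there is a path of length $j$ from $v$ to $w$. We order it by putting $(u,i)>(w,j)$ if $i<j$ and there is a path of length $j-i$ from $u$ to $w$.

Call two vertices {\it linked} if they have a common out-neighbour or are both sinks. The graph is {\it uniform} if, for every $v$, any two elements of $S(v)$ are joined by a sequence in $S(v)$ whose consecutive members are linked.

The graph is {\it layered} if $V=\coprod_{i=1}^N V_i$, every edge goes from some $V_i$ to $V_{i-1}$, and all sinks lie in $V_1$. It is {\it complete} if all such edges are present. In \cite{RSW} a layered graph also has a minimal vertex $*$ of level $0$. This vertex is not a generator of $B(\Gamma)$, and we omit it. With this convention our notion of uniformity, and the posets $\Gamma_{v,n}$ for $v\in V_i$ and $n\le i$, are those of \cite{RSW}.

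\section{Algebras associated with directed graphs}

\subsection{The algebras $B(\Gamma)$}

For $v\in V$ put $\bar v=\sum_{w\in S(v)}w$. The algebra $B=B(\Gamma)$ is generated over $F$ by the vertices, placed in degree one, with relations
\[
uw=0\quad\text{if } w\notin S(u),\qquad\qquad v\,\bar v=0\quad\text{for } v\in V .
\]
All monomials in a relation have the same first letter, so $B_+=\bigoplus_{v}vB$. We write $B_{v,n}=vB\cap B_n$ and $f_v=h(vB,\tau)$. Then $h(B,\tau)=1+\sum_vf_v$, and $h(B,\tau)-1$ is additive over disjoint unions of graphs.

A {\it finitely presented graded algebra} has finitely many generators of positive degree and finitely many homogeneous relations of positive degree. It is {\it defined over the prime field} if the relations can be chosen with integer coefficients. A finitely presented graded {\it ring} is such an algebra over $\Z$. For power series, $f\equiv g$ means that $f-g$ is a polynomial.

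\subsection{Algebras of marked graphs}

Let $FQ$ be the path algebra of a directed graph $Q$, graded by length. Paths are composed from left to right, and $e_v$ is the trivial path at $v$. Let $\sigma_{uw}$ be the sum of all paths of length two from $u$ to $w$. A {\it marked graph} is a graph $Q$ with a set $M$ of pairs of vertices. Its algebra is
\[
C(Q,M)=FQ/(\sigma_{uw}:(u,w)\in M).
\]

We will reach such algebras by adding one vertex at a time. Let $C=FQ/I$, where $I$ is a homogeneous ideal generated in positive degrees. Let $\pi_1,\dots,\pi_k$ be paths of length two from a vertex $u$ to distinct vertices $v_1,\dots,v_k$. Add a vertex $u^*$ and edges $\alpha=[uu^*]$ and $\beta_t=[u^*v_t]$. Let $C^*$ be the quotient of the new path algebra by $I$, the relations $\alpha\beta_t+\pi_t$, and one more relation $\theta$. Here either $\theta=0$, or $\theta=\sum_t\beta_t\omega_t$, where the $\omega_t$ are paths in $Q$ of equal length from $v_t$ to a common vertex and $\sum_t\pi_t\omega_t\in I$.

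\begin{lemma}\label{move}
Let $N$ be the right $C$-module $\bigl(\bigoplus_t\beta_t\,e_{v_t}C\bigr)/\theta C$. Then the natural map
\[
Fe_{u^*}\oplus(C\oplus N)\oplus(C\oplus N)e_u\alpha\longrightarrow C^*
\]
is bijective, where the last summand is a copy of $(C\oplus N)e_u$ shifted by one degree.
\end{lemma}

\begin{pf}
Replacing $\alpha\beta_t$ by $-\pi_t$ removes $u^*$ from the interior of any path, so the map is onto.

Denote its source by $L$. Let $FQ$ act on the right on $C\oplus N$ as usual, and by zero on the other two summands. Let $e_{u^*}$ be the projection onto those two summands. For $m\in C\oplus N$ put
\[
m\cdot\alpha=me_u\alpha,\qquad (me_u\alpha)\cdot\beta_t=-m\pi_t,\qquad e_{u^*}\cdot\beta_t=\beta_t\in N,
\]
and let all remaining products be zero. Then $I$ and $\alpha\beta_t+\pi_t$ act as zero. The element $\theta$ kills $e_{u^*}$ by the definition of $N$. If $\theta\neq0$, it sends $me_u\alpha$ to $-m\sum_t\pi_t\omega_t=0$. So $L$ is a right $C^*$-module, and acting on $1_C+e_{u^*}$ gives a left inverse of the map.
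\end{pf}

\section{Hilbert series for $B(\Gamma)$}

\subsection{Main theorem}

\begin{theorem}\label{main}
{\rm (i)} For every finite directed graph $\Gamma=(V,E)$,
\[
h(B(\Gamma),\tau)=1+\sum_{v\in V,\ n\ge1}\dim\tilde H^{n-2}(\Gamma_{v,n})\,\tau^n .
\]
{\rm (ii)} For every finitely presented graded $F$-algebra $R$ defined over the prime field there are a uniform finite directed graph $\Gamma$ and a polynomial $q\in\N[\tau]$ such that
\[
h(B(\Gamma),\tau)=q(\tau)\,h(R,\tau).
\]
\end{theorem}

Each $B(\Gamma)$ is itself finitely presented and defined over the prime field, so (ii) describes all the series in (i) up to polynomial factors. Since $q(0)=1$ and $q$ has nonnegative coefficients, $B(\Gamma)$ and $R$ have the same growth.

The factor $q$ cannot be omitted, or chosen independently of $R$. Indeed, suppose that $n\geq1$ and $B_{w,n}\ne0$ for at most one $w\in S(v)$. Then $B_{v,n+1}=v\bar vB_{n-1}=0$. So if $B$ is infinite-dimensional, then $\dim B_n\ge2$ for all $n\ge1$. For $R=F[x]$ with $\deg x=k$ this forces $q(1)\ge2k$. We do not determine which factors occur for a given $R$.

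Part (ii) will be deduced from the following approximate version, in which one graph serves for all fields.

\begin{proposition}\label{approx}
Let $R$ be a finitely presented graded ring. There are a strongly connected uniform directed graph $\Gamma_R$, two of its vertices $z',z''$, and polynomials $q,c\in\N[\tau]$ with constant term $1$, such that for every field $F$
\[
h(B(\Gamma_R),\tau)\equiv qh,\qquad f_{z''}\equiv ch,\qquad f_{z'}=\tau c\,(h-\delta).
\]
Here $h=h(R\otimes F,\tau)$, and $\delta$ is the sum of the terms of $h$ of degrees $1$ to $4$.
\end{proposition}

We prove part (i) in Section 3.2, the proposition in Sections 3.3 and 3.4, and part (ii) in Section 3.5.

\subsection{Proof of the formula}

Theorem \ref{main}(i) follows from the next statement. The argument is that of \cite[Proposition 3.2.1]{RSW}, in shortened form.

\begin{proposition}\label{formula}
$B_{v,n}\cong\tilde H^{n-2}(\Gamma_{v,n})$ for all $v\in V$ and $n\ge1$.
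\end{proposition}

\begin{pf}
For $n=1$ both sides are $F$. Let $n\ge2$. Modulo the monomial relations, the words of length $n$ beginning with $v$ have as a basis the paths $[vw_1\cdots w_{n-1}]$. These paths correspond to the chains of $\Gamma_{v,n}$ with $n-1$ elements, and there are no longer chains.

The remaining relations are spanned by the words in which one letter $w_j$ is replaced by $\bar w_{j-1}$, where $w_0=v$. Such an element is the sum of all paths with given vertices in the positions other than $j$. If it is nonzero, these vertices form a chain with $n-2$ elements, and the sum is its coboundary up to sign. Every such chain omits exactly one position, so every coboundary of such a chain arises in this way. Hence $B_{v,n}$ is the cokernel of the last coboundary map.
\end{pf}

\begin{corollary}\label{twins}
{\rm (a)} Adding a vertex with no incoming edges does not change $f_v$ for the old vertices. If $S(v)=S(w)$, then $f_v=f_w$.

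{\rm (b)} If $S(v)$ consists of $s\ge1$ vertices with the same out-neighbours, and $w$ is one of them, then $f_v=\tau+(s-1)\tau f_w$.
\end{corollary}

\begin{pf}
In (a) the relevant posets coincide. In (b), for $n\ge2$, the order complex of $\Gamma_{v,n}$ is the join of $s$ points with the order complex of $\Gamma_{w,n-1}$.
\end{pf}

\begin{proposition}\label{layered}
For all integers $m,k\ge1$ there is a number $a_0$ with the following property. If $a_1,\dots,a_m$ are integers with $a_0\le a_i\le ka_j$ for all $i,j\geq1$, then some disjoint union $\Gamma$ of complete layered graphs has
\[
h(B(\Gamma),\tau)=1+a_1\tau+\dots+a_m\tau^m .
\]
\end{proposition}

\begin{pf}
For $m=1$ take $a_1$ isolated vertices. Let $m>1$ and use induction on $m$.

By Corollary \ref{twins}, the complete layered graph with $m$ levels of size $s$ has a Hilbert polynomial of degree $m$ in which $\tau^n$ has coefficient $(m-n+1)s(s-1)^{n-1}$ for $1\le n\le m$. Fix $s$ so large that each of these coefficients with $n<m$ is at most $1/(4k)$ times the top coefficient $b$. The complete layered graph with one vertex on level $m$ and two on each lower level has top coefficient $1$.

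Write $a_m=jb+r$ with $0\le r<b$. Take $j$ copies of the first graph and $r$ copies of the second. They contribute exactly $a_m$ in degree $m$. In degree $i<m$ they contribute at most $a_i/4$ plus a constant depending on $m$ and $k$, hence at most $a_i/2$ if $a_0$ is large. The remaining coefficients are at least $a_0/2$ and have ratios at most $2k$, so the induction hypothesis applies.
\end{pf}

\subsection{From marked graphs to the algebras $B(\Gamma)$}

Let $(Q,M)$ be a marked graph and $C=C(Q,M)$. Define the {\it double} $\Gamma$ of $(Q,M)$ as follows. It has two vertices $v',v''$ for each vertex $v$ of $Q$, and the edges
\begin{itemize}
\item $v'\to v''$ for every $v$;
\item $u'\to w'$ and $u''\to w''$ for every edge $u\to w$ of $Q$;
\item $u''\to w'$ whenever $(u,w)\notin M$ and $Q$ has a path of length two from $u$ to $w$.
\end{itemize}
Let $J\subset C$ be the ideal generated by all the $\sigma_{uw}$.

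\begin{proposition}\label{double}
If $C/J$ is finite-dimensional, then $f_{v'}=\tau\,h(e_vC,\tau)$ and $f_{v''}\equiv h(e_vC,\tau)$ for every $v$. In particular
\[
h(B(\Gamma),\tau)\equiv(1+\tau)\,h(C,\tau).
\]
\end{proposition}

\begin{pf}
Put $B'=\bigoplus_v v'B$ and $B''=\bigoplus_v v''B$. Let $a$ be the matrix over $C$ whose $(u,w)$ entry is $[uw]$ if $u\to w$ and $0$ otherwise. Then $(a^2)_{uw}=\sigma_{uw}$. Let $e$ be the diagonal matrix with entries $e_v$, and let $\mathbf e$ be the column with entries $e_v$. With the primed vertices listed first, put
\[
\Lambda=\begin{pmatrix}a&e\\-a^2&-a\end{pmatrix},\qquad
\xi=\begin{pmatrix}\mathbf e\\-a\mathbf e\end{pmatrix}.
\]
This is the usual formula for the cone of an identity map, corrected by the term $a^2$. We have $\Lambda^2=0$ and $\Lambda\xi=0$, and $\Lambda$ is supported on the edges of $\Gamma$. Therefore
\[
\phi(y_1\cdots y_n)=\Lambda_{y_1y_2}\cdots\Lambda_{y_{n-1}y_n}\,\xi_{y_n}
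\]
defines a linear map $\phi:B_+\to C$. It sends $B_{v',n}$ to $e_vC_{n-1}$ and $B_{v'',n}$ to $e_vC_n$.

{\it The map $\phi$ is bijective on $B'$.} For $(u,w)\in M$ there is no edge $u''\to w'$, so the relation $u'\,\overline{u'}\,w'=0$ reads $\sum_yu'y'w'=0$. Hence $[v_0\cdots v_k]\mapsto v_0'\cdots v_k'$ defines a linear map $\psi:C\to B'$, and $\phi\psi$ is the identity. In a nonzero monomial of $B'$, the first doubly primed letter $u''$ is preceded by $u'$. The substitution $u'u''=-\sum_{y\in S(u)}u'y'$ moves the first such letter to the right or removes it. So $\psi$ is onto.

{\it The map $\phi$ is onto on $B''$ in large degrees.} Let $e_v$ act on $B''$ as the projection onto $v''B$, and put $[uw]\cdot b=-u''b$ for $b\in w''B$. For such $b$ the relation $u''\,\overline{u''}\,b=0$ gives
\begin{equation}\label{action}
\sigma_{uw}\cdot b=-u''w'b,\qquad\text{and also}\qquad\phi(w'b)=\phi(b).
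\end{equation}
Since $u''w'=0$ for $(u,w)\in M$, this makes $B''$ a left $C$-module, and $\phi:B''\to C$ is $C$-linear. Its image contains $\phi(u''w'B)=\sigma_{uw}C$ for all $u,w$, and so it contains $J$. Choose $n_0\ge1$ such that $C_n\subseteq J$ for $n\ge n_0$. Then $\phi(B''_n)=C_n$ for $n\ge n_0$.

{\it The kernel $K$ of $\phi$ on $B''$ is finite-dimensional.} If $b\in K\cap w''B$, then $w'b=0$ by (\ref{action}) and the injectivity of $\phi$ on $B'$. Hence $\sigma_{uw}\cdot b=0$. Thus $JK=0$.

Let $n\ge n_0+2$. Since $\phi(B''_{n-2})=C_{n-2}$, we have $B'_{n-1}=\sum_ww'B''_{n-2}$. By (\ref{action}) it follows that $B''_n=C_1\cdot B''_{n-1}$. So any $b\in K\cap B_{v'',n}$ can be written as
\[
b=\sum_{w\in S(v)}[vw]\cdot b_w,\qquad b_w\in B_{w'',n-1},
\]
and then $\sum_w[vw]\,\phi(b_w)=0$ in $C$. Lift this equation to $FQ$ and compare first edges. We obtain elements $\eta_x\in e_xC_{n-2}$, indexed by the $x$ with $(v,x)\in M$, such that $\phi(b_w)=\sum_xa_{wx}\eta_x$ for all $w\in S(v)$. Write $\eta_x=\phi(\tilde\eta_x)$ with $\tilde\eta_x\in B_{x'',n-2}$. Then $b_w-\sum_xa_{wx}\cdot\tilde\eta_x$ lies in $K_{n-1}$. As $\sigma_{vx}=0$ in $C$ for these $x$,
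\[
b=\sum_{w\in S(v)}[vw]\cdot\Bigl(b_w-\sum_xa_{wx}\cdot\tilde\eta_x\Bigr)\in C_1K_{n-1}.
\]
Therefore $K_n=C_{n_0}K_{n-n_0}\subseteq JK=0$ for $n\ge2n_0+1$.
\end{pf}

\subsection{From presentations to marked graphs}

Let $R$ be a finitely presented graded ring and put $R^\circ=\Z\oplus\bigoplus_{n\ge5}R_n$. In the notation of Proposition \ref{approx}, the Hilbert series of $R^\circ\otimes F$ is $h^\circ=h-\delta$. The first part of the next lemma is standard, and we include a proof.

\begin{lemma}\label{normal}
The ring $R^\circ$ has a finite presentation with a nonempty set of generators, all of degree at least $5$. It can be chosen so that:
\begin{enumerate}
\item[{\rm (a)}] each relation is a sum of distinct generators, or has the form $xy+w$ with generators $x,y,w$;
\item[{\rm (b)}] any two generators are joined by a sequence of generators in which consecutive members are first letters of terms of the same relation.
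\end{enumerate}
\end{lemma}

\begin{pf}
Write $R=\Z\langle X\rangle/I$ with $X\ne\emptyset$, and let $D$ be the largest degree of an element of $X$. For a word $m$ of degree at least $5$, let $m^-$ be its shortest prefix of degree at least $5$. Then $\deg m^-<5+D$. So the words of degree at least $5$ are products of words from the finite set $Y=\{m\mid5\le\deg m<10+D\}$.

The equalities of degree less than $20+2D$ between such products imply all the others. Indeed, let $y_1y_2\cdots y_k$ be a factorization of a word $m$ of degree at least $20+2D$. One of these equalities, applied to $y_1y_2$, turns it into a factorization beginning with $m^-$, and we use induction on the degree.

The part of $I$ in degrees at least $5$ is spanned by elements $m_1\rho m_2$, with $\rho$ a defining relation. If $m_1$ or $m_2$ has degree at least $10+D$, we can split off an outer factor from $Y$. So finitely many of these elements generate that part as an ideal. Thus $R^\circ$ is finitely presented.

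Adding generators $w$ with relations $xy+w$, we can make every monomial in the old relations equal to a generator up to sign. Each old relation then becomes a sum of terms $\pm x$. Replace each term by a new generator, defined by one or two relations of the form $x+x'$. This gives (a). Finally, for every pair $x,y$ of the generators obtained so far, add generators $w_1,w_2,w_3$ and relations $xy+w_1$, $yx+w_2$, $w_1+w_2+w_3$. This gives (b).
\end{pf}

Fix such a presentation, with relations $\rho_1,\dots,\rho_g$. In each relation, different terms have no letter in common, at most one term has two letters, and some term has one letter. We list a one-letter term first.

\medskip
\noindent{\bf Proof of Proposition \ref{approx}:}
We build a graph $Q$ and a quotient $C$ of its path algebra in Steps 1--3. The construction does not depend on $F$.

{\it Step 1: cycles.} Start with a vertex $z$. For each generator $x$, of degree $\ell$, attach a cycle $[z\,x_1\cdots x_{\ell-1}\,z]$ with new vertices $x_j$. Impose the relations $\rho_i$, with each generator replaced by its cycle.

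{\it Step 2: copies of the cycles.} For each generator $x$ put $x_2^0=x_2$ and $x_3^0=x_3$. For $i=1,\dots,g$ apply Lemma \ref{move} twice, with $k=1$ and $\theta=0$. This adds first a vertex $x_2^i$ and then a vertex $x_3^i$, with the relations
\begin{equation}\label{ladder}
[x_1x_2^ix_3^{i-1}]+[x_1x_2^{i-1}x_3^{i-1}],\qquad
[x_2^ix_3^ix_4]+[x_2^ix_3^{i-1}x_4].
\end{equation}
The cycles $x^{(i)}=[z\,x_1x_2^ix_3^ix_4\cdots z]$, for $0\le i\le g$, are now equal in the algebra. Rewrite $\rho_i$ using only the cycles with superscript $i$.

{\it Step 3: shortening the relations.} Treat the relations $\rho_i$ one at a time. Write $\rho_i=\sum_t[v^t_0v^t_1\cdots v^t_\ell]$, where $v_0^t=v_\ell^t=z$, and put $u_0=z$. For $j=1,\dots,\ell-2$ apply Lemma \ref{move} with
\[
u=u_{j-1},\qquad\pi_t=[u_{j-1}v^t_jv^t_{j+1}],\qquad\omega_t=[v^t_{j+1}\cdots v^t_\ell],
\]
and call the new vertex $u_j$. The ends $v^t_{j+1}$ are distinct, and $\sum_t\pi_t\omega_t$ is either $\rho_i$ or the relation $\theta$ added just before. It follows from the new relations, so we discard it. At the end $\rho_i$ has been replaced by
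\begin{equation}\label{trunk}
[u_{j-1}u_jv^t_{j+1}]+[u_{j-1}v^t_jv^t_{j+1}]\quad(1\le j\le\ell-2),\qquad
\sum_t[u_{\ell-2}\,v^t_{\ell-1}\,z].
\end{equation}
Each relation $\rho_i$ has its own vertices $u_1,\dots,u_{\ell-2}$.

{\it Step 4: $C$ is the algebra of a marked graph.} The defining relations of $C$ are (\ref{ladder}) and (\ref{trunk}). We check that each of them is the sum of all paths of length two between its ends.

We have $S(x_1)=\{x_2^0,\dots,x_2^g\}$, $S(x_2^0)=\{x_3^0\}$, and $S(x_2^i)=\{x_3^{i-1},x_3^i\}$ for $i\ge1$. This settles (\ref{ladder}).

In (\ref{trunk}) with $j=1$, the ends are $z$ and $x_2^i$, where $x$ is the first letter of a term of $\rho_i$. The only out-neighbours of $z$ with an edge to $x_2^i$ are $x_1$ and the vertex $u_1$ of $\rho_i$.

For $j\ge2$, the set $S(u_{j-1})$ consists of $u_j$ and the vertices $v_j^s$. We must exclude an edge $v_j^s\to v_{j+1}^t$ with $s\ne t$. The two terms have no common letter, so one end of this edge would be $z$. The term containing that end has two letters, so the other term has one. Then either $v^t_{j+1}$ is the vertex following $z$ on the cycle of a one-letter term, or $v^s_j$ is the vertex preceding $z$ on such a cycle. Both are impossible because $2\le j\le\ell-2$.

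Finally, $S(u_{\ell-2})$ consists of the vertices $v^t_{\ell-1}$. Hence $C=C(Q,M)$, where $M$ is the set of pairs of ends of these relations.

{\it Step 5: $C/J$ is finite-dimensional.} Each use of Lemma \ref{move} lets us rewrite a path, up to sign, as a path in which only the first and last edges may be new. So every sufficiently long path in $Q$ equals, up to sign, a path containing $[x_{\ell-1}\,z\,y_1]$ for some generators $x,y$, with $\ell=\deg x$. Since $S(x_{\ell-1})=\{z\}$, this subpath is $\sigma_{x_{\ell-1}y_1}$ and lies in $J$.

{\it Step 6: the Hilbert series of $C$.} Put $H_{vw}=h(e_vCe_w,\tau)$. We claim that at every stage there are $r_v\in\N[\tau]$ and $c_v\in\N$, independent of $F$, such that
\begin{equation}\label{rank}
H_{vw}\equiv r_v\,\tau^{c_w}\,h^\circ,\qquad\text{with equality if }v=z.
\end{equation}
Here $r_z=1$ and $c_z=0$, while $r_v(0)=0$ and $c_v>0$ for $v\ne z$. For a vertex $v\ne z$ of a cycle $x^{(i)}$, let $\omega_v$ be the part of the cycle from $v$ to $z$. We also claim:
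\begin{itemize}
\item[$(*)$] $r_v=\tau^{\deg\omega_v}$, and left multiplication by $\omega_v$ is injective on $e_zC$.
\end{itemize}

After Step 1 only finitely many paths avoid $z$. Every other path factors uniquely as a path to its first visit to $z$, a word in the cycles, and a path from its last visit to $z$. The relations affect only the middle factor, which therefore ranges over $R^\circ\otimes F$. Both claims follow, with $c_{x_j}=j$.

Now consider one use of Lemma \ref{move}. For old vertices $v,w$ the series $H_{vw}$ does not change, and
\[
e_vC^*=e_vC\oplus e_vCe_u\alpha .
\]
So $(*)$ persists for old vertices. Also $H_{vu^*}=\tau H_{vu}$ and $H_{u^*u^*}=1+\tau H_{u^*u}$, so we put $c_{u^*}=c_u+1$. It remains to find $H_{u^*w}=h(Ne_w,\tau)$.

In Step 2 we have $N\cong e_{v_1}C$, shifted by one degree, and we put $r_{u^*}=\tau r_{v_1}$. Left multiplication by $\beta_1$ is injective on $e_{v_1}C^*$. By (\ref{ladder}), $\omega_{u^*}=\pm\beta_1\omega_{v_1}$ once the cycle through $u^*$ is complete. So $(*)$ holds for the new vertex.

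In Step 3 the first term has one letter, so $\omega_1=\omega_{v_1}$. By $(*)$, left multiplication by $\theta$ embeds $e_zC$ in $\bigoplus_t\beta_te_{v_t}C$. Hence
\[
H_{u^*w}=\tau\sum_tH_{v_tw}-\tau^{1+\deg\omega_1}H_{zw},
\]
and (\ref{rank}) holds with $r_{u^*}=\tau\sum_{t\ge2}r_{v_t}$. This proves the claims.

{\it Step 7: the graph $\Gamma_R$.} Let $\Gamma_R$ be the double of $(Q,M)$. Put $c=\sum_w\tau^{c_w}$ and $q=(1+\tau)\,c\sum_vr_v$. The three formulas of the proposition follow from Step 5, Proposition \ref{double} and (\ref{rank}).

The graph $Q$ is strongly connected and the pairs $(x_{\ell-1},y_1)$ are not in $M$. So $\Gamma_R$ is strongly connected.

The graph $Q$ is uniform. At the vertices $x_1$, $x_2^i$ and $u_j$ with $j\ge1$, the relations (\ref{ladder}) and (\ref{trunk}) exhibit the required links. At $z$, the vertex $u_1$ of $\rho_i$ is linked to $x_1$ whenever $x$ begins a term of $\rho_i$, and Lemma \ref{normal}(b) applies. All other vertices have one out-neighbour.

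In $S(v')$, the vertex $v''$ is linked to each $w'$ through $w''$. In $S(v'')$, the vertices $w''$ are joined to one another because $Q$ is uniform. Each $x'\in S(v'')$ is linked through $x''$ to some $w''$ with $v\to w\to x$. So $\Gamma_R$ is uniform.\hfill$\square$

\subsection{Proof of the second part of the theorem}

We remove the polynomial error from Proposition \ref{approx}. We add vertices until every nonconstant coefficient affected by the error is too small, and then we supply the difference by Proposition \ref{layered}.

Replacing $R$ by $R\otimes F[\varepsilon]/(\varepsilon^2)$, with $\deg\varepsilon=1$, multiplies $h=h(R,\tau)$ by $1+\tau$. So we may assume that $R_1\ne0$. We say that a series $f$ without constant term has {\it multiplier} $p\in\N[\tau]$ and {\it deficit} $d\in\tau\Z[\tau]$ if
\[
f=ph-p(0)-d .
\]
Multipliers and deficits add when series are added. We need a uniform graph for which $h(B,\tau)-1$ has deficit $0$ and a multiplier with constant term $1$.

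Write $R=T/I$, where $T$ is free on a finite set $X$ and $I$ is generated by finitely many relations $\rho$ with integer coefficients. Adding redundant generators, we may assume that $X$ has at least two elements of degree one. Put $w=\sum_{x\in X}\tau^{\deg x}$. The algebra $R^\dagger=T/IT_+$ has the finitely many relations $\rho x$. Since $T_+/IT_+\cong\bigoplus_xRx$, its Hilbert series is $1+wh$.

Apply Proposition \ref{approx} to integral presentations of $R$ and $R^\dagger$, and let $\Gamma_0$ be the disjoint union of the two graphs. As $w(0)=0$, the series $h(B(\Gamma_0),\tau)-1$ has a multiplier with constant term $1$. Let $d_0$ be its deficit. We single out two vertices whose series have multipliers with constant term $0$.
\begin{itemize}
\item Let $y_1$ be the vertex $z''$ of $\Gamma_{R^\dagger}$. Its multiplier is $c^\dagger w$, where $c^\dagger$ is the polynomial $c$ for $R^\dagger$. The coefficient of $\tau$ is at least $2$ in $c^\dagger wh$ and is $1$ in $f_{y_1}$. So the deficit $d_1$ of $f_{y_1}$ has a positive coefficient of $\tau$.
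\item Let $y_2$ be the vertex $z'$ of $\Gamma_R$. Its multiplier is $\tau c$ and its deficit is $d_2=\tau c\delta$. The coefficients of $d_2$ are nonnegative, and its lowest term has degree $2$ because $R_1\ne0$.
\end{itemize}

Choose $m$ at least as large as the degrees of $d_0,d_1,d_2$, and put $m'=m+\deg d_2$. The polynomial $(1+\tau+\dots+\tau^m)d_2$ has positive coefficients in all degrees from $2$ to $m'$, and no other terms. Hence, for a large integer $k$, the polynomial
\[
D_\infty=d_1+k\,(1+\tau+\dots+\tau^m)\,d_2
\]
has degree $m'$ and positive coefficients in all degrees from $1$ to $m'$.

Add to $\Gamma_0$ sets $L_0,\dots,L_m$ of $s$ new vertices each. Put $S(v)=S(y_2)$ for $v\in L_0$, and $S(v)=L_{j-1}$ for $v\in L_j$ with $j\ge1$. By Corollary \ref{twins}, the series of a vertex of $L_j$ has multiplier $(s-1)^j\tau^{j+1}c$ and deficit
\[
d^{(j)}=(s-1)^j\tau^jd_2-\sum_{i=1}^j(s-1)^{i-1}\tau^i .
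\]
Consider
\[
D=(s-1)^md_1+k\sum_{j=0}^m(s-1)^{m-j}d^{(j)} .
\]
As $s\to\infty$, the polynomial $D/(s-1)^m$ tends to $D_\infty$. Fix $s$ so large that $D$ also has positive coefficients in all degrees from $1$ to $m'$. Let $D_0$ be the total deficit of the graph built so far. It has degree at most $m'$.

By a {\it copy} of a vertex we mean a new vertex with the same out-neighbours and no incoming edges. For an integer $n\geq1$, add $n(s-1)^m$ copies of $y_1$ and, for each $j$, add $nk(s-1)^{m-j}$ copies of a vertex of $L_j$. The resulting graph $\Gamma_1$ is uniform. By Corollary \ref{twins}, the series $h(B(\Gamma_1),\tau)-1$ has deficit $nD+D_0$ and a multiplier $q$ with $q(0)=1$.

As $n\to\infty$, the coefficients of $nD+D_0$ in degrees $1$ to $m'$ tend to infinity and their ratios stay bounded. So for large $n$ Proposition \ref{layered} gives a uniform layered graph $\Gamma_2$ with $h(B(\Gamma_2),\tau)=1+nD+D_0$. The disjoint union $\Gamma$ of $\Gamma_1$ and $\Gamma_2$ satisfies $h(B(\Gamma),\tau)=qh$. This completes the proof of Theorem \ref{main}.\hfill$\square$

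\section{Rationality and numerical Koszulity}

\subsection{The contribution of the lower cohomology}

Let $Z(\tau)$ be the $V\times V$ matrix whose $(u,w)$ entry is $\sum\tau^k$, summed over all $k\ge0$ for which there is a path of length $k$ from $u$ to $w$. The Boolean powers of the adjacency matrix are eventually periodic, so these entries are rational functions. Let $\mathbf 1$ be the column of ones.

\begin{theorem}
For every finite directed graph,
\[
h(B(\Gamma),\tau)=1+\frac{\tau}{1+\tau}\,\mathbf 1^{T}Z(-\tau)^{-1}\mathbf 1
-\sum_{v,n}\ \sum_{i<n-2}(-1)^{n-i}\dim\tilde H^i(\Gamma_{v,n})\,\tau^n .
\]
In particular, the series is rational if every $\Gamma_{v,n}$ has cohomology only in degree $n-2$.
\end{theorem}

\begin{pf}
Let $N_j(v,n)$ be the number of chains with $j$ elements in $\Gamma_{v,n}$. A chain whose smallest element is $(w,k)$ is counted for all $n>k$, and the empty chain is counted for all $n\geq1$. So, with $I$ the identity matrix,
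\[
\sum_{v,n,j}(-1)^jN_j(v,n)\,\tau^n=\frac{\tau}{1-\tau}\sum_{j\ge0}(-1)^j\,\mathbf 1^T(Z(\tau)-I)^j\mathbf 1
=\frac{\tau}{1-\tau}\,\mathbf 1^TZ(\tau)^{-1}\mathbf 1 .
\]
We have $\sum_j(-1)^jN_j(v,n)=\sum_i(-1)^{i+1}\dim\tilde H^i(\Gamma_{v,n})$. Replace $\tau$ by $-\tau$ and apply Theorem \ref{main}(i).
\end{pf}

\subsection{Numerical Koszulity}

A quadratic algebra $B$ with quadratic dual $B^!$ is {\it numerically Koszul} if $h(B,\tau)h(B^!,-\tau)=1$. Every Koszul algebra has this property.

\begin{theorem}
For every finite directed graph, $h(B(\Gamma)^!,\tau)$ is a rational function that does not depend on $F$. Hence $h(B(\Gamma),\tau)$ is rational whenever $B(\Gamma)$ is numerically Koszul.
\end{theorem}

\begin{pf}
The algebra $B(\Gamma)^!$ is the algebra of the monoid generated by $V$ with relations $vw_1=vw_2$ for $w_1,w_2\in S(v)$. For $W\subseteq V$, let $\sim_W$ be the smallest equivalence relation on $V$ under which $S(v)$ lies in one class for every $v\in W$.

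We claim that the classes of words of length $n$ are the sets $W_1\times\dots\times W_n$, where $W_1$ has one element and $W_{i+1}$ is a class of $\sim_{W_i}$. A relation changes one letter, and whether it applies depends only on that letter and the preceding one. So, by induction, the first $n-1$ letters range over $W_1\times\dots\times W_{n-1}$ independently of the last letter. The last letter then ranges over its class under $\sim_{W_{n-1}}$.

Thus $\dim B(\Gamma)^!_n$ is the number of paths of length $n-1$ that start at a one-element set in a fixed finite graph on the subsets of $V$. The generating function of these numbers is rational.
\end{pf}

\section{Examples}

\subsection{Graphs with cycles}

\begin{example}\label{shearer}
Over any field there are a uniform directed graph $\Gamma$ and a polynomial $q\in\N[\tau]$ with
\[
h(B(\Gamma),\tau)=\frac{q(\tau)}{(1-\tau)(1-\tau^2)}\prod_{n\ge1}\frac1{1-\tau^n}.
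\]
This series is transcendental, $B(\Gamma)$ is not numerically Koszul, and $\log\dim B(\Gamma)_n\sim\pi\sqrt{2n/3}$.
\end{example}

\begin{pf}
We use an algebra that goes back to Shearer \cite{Sh}. Let $R$ have generators $a,b,c$ of degrees $1,1,2$ and relations $ca=ac$, $bc=aba$, $b^2a=0$. These imply the rules
\[
ca\mapsto ac,\qquad ba^nc\mapsto aba^{n+1},\qquad ba^nba^{n+1}\mapsto0\qquad(n\ge0).
\]
Here the last rule for $n+1$ is obtained from the one for $n$ by multiplying on the right by $c$. The rules decrease words in the degree-lexicographic order with $c>b>a$.

The only overlaps that do not obviously resolve are $ba^nca$ and $ba^nba^mc$ with $m>n$. The first reduces to $aba^{n+2}$ in both ways, and the second reduces to $0$ in both ways. By the diamond lemma \cite{B}, the words $a^ic^j\,ba^{n_1}\cdots ba^{n_k}$ with $n_1\ge\dots\ge n_k\ge0$ form a basis of $R$.

Now apply Theorem \ref{main}(ii). The series has the unit circle as a natural boundary, so it is transcendental, and Section 4.2 applies. The growth estimate is the Hardy--Ramanujan estimate for partitions.
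\end{pf}

\begin{example}
For every prime $p$ there is a strongly connected uniform directed graph $\Gamma$ such that $B(\Gamma)$ is infinite-dimensional exactly when $F$ has characteristic $p$.
\end{example}

\begin{pf}
Apply Proposition \ref{approx} to $\Z[x]/(px)$.
\end{pf}

\subsection{Layered graphs}

The behaviour in Example \ref{shearer} can be seen in layered graphs of bounded width.

\begin{example}
Let $\Gamma=\Gamma_R$, with $R$ as in the proof of Example \ref{shearer}. Let $\Gamma^{(N)}$ have vertex set $V\times\{1,\dots,N\}$ and an edge $(u,i)\to(w,i-1)$ for every edge $u\to w$ and every $i\ge2$. Then $\Gamma^{(N)}$ is a uniform layered graph and
\[
h(B(\Gamma^{(N)}),\tau)=1+\sum_{n=1}^N(N-n+1)\dim B(\Gamma)_n\,\tau^n .
\]
In particular, the leading coefficient of this polynomial has intermediate growth in $N$.
\end{example}

\begin{pf}
The graph $\Gamma$ is uniform and has no sinks, so $\Gamma^{(N)}$ is layered and uniform. The poset attached to $(v,i)$ and $n$ is $\Gamma_{v,n}$ if $n\le i$. If $n>i$, it has no chain with $n-1$ elements. Apply Theorem \ref{main}(i) and Proposition \ref{approx}.
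\end{pf}

The last example extends the palindromic cubic polynomials of \cite[Section 5.2]{RSW} to every degree.

\begin{example}
Let $m\ge2$. For all sufficiently large integers $a$ there is a uniform layered graph $\Gamma$ such that $B(\Gamma)$ is Koszul and
\[
h(B(\Gamma),\tau)=1+a(\tau+\tau^2+\dots+\tau^{m-1})+\tau^m .
\]
\end{example}

\begin{pf}
Start with the complete layered graph with one vertex on level $m$ and two on each lower level. Its Hilbert polynomial has leading term $\tau^m$. Supply the missing terms of lower degree by Proposition \ref{layered}.

After the vertex $*$ is adjoined, the order complex of every open interval is a join of finite sets of points, so it has reduced cohomology only in its top dimension. By \cite[Theorem 1.2]{KS}, a layered graph with this property is uniform and its algebra $B(\Gamma)$ is Koszul.
\end{pf}

\end{document}
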